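# Geometric entropy, area, and surface tension: Beyond the Gaussian fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric entropy of a classical fluid is studied in the field theory that reproduces all of its molecular distributions, with no Gaussian approximation. For a broad class of finite-range interactions, the entropy of a large region is proved to lie between two positive multiples of its area, at every temperature and density. The entropy per unit area converges, for any region with Lipschitz boundary, under a weak mixing condition. This condition is verified for the liquid and vapor of the penetrable-sphere model at all temperatures and activities, and for hard spheres at moderate activity. The coefficient is shown not to be the surface tension. Along the penetrable-sphere coexistence line, their ratio vanishes exponentially at low temperature.

## 1. Prolegomena

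A pure state of a quantum field appears mixed to an observer confined to a region $A$. The von Neumann entropy $S(A)$ of that observer's density matrix is the geometric (or entanglement) entropy. For a free scalar field it was found [1] to grow like the area of $A$, as the entropy of a black hole does.

Callaway [2] carried this construction over to liquids by taking the square root of the equilibrium distribution as a wave function. He approximated the distribution by a Gaussian fitted to the measured structure factor, and found numerically that the entropy of a sphere is proportional to its area. He argued that the coefficient is $\gamma/kT$, where $\gamma$ is the surface tension. The reason for the linear law, and its fate in a non-Gaussian fluid, were left open.

Bounds of the order of the area have since been proved for harmonic lattices [3], and exact leading coefficients for free fermions [4]. For interacting systems the known results are mostly upper bounds. They cover gapped ground states on planar lattices [5] and square roots of classical lattice Boltzmann weights [6]. In certain constrained lattice models the entropy reduces to the Shannon entropy of the boundary configuration [7], and surface entropies of that kind have been studied in their own right [8]. Simulations of helium indicate an area law for the second Rényi entropy [9].

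The closest rigorous precursor is ref. [6]. Its bound counts the states on the cut, of which a continuum fluid has infinitely many, and it does not yield a coefficient. No proof that the entropy per unit area converges appears to be available for an interacting continuum fluid.

Such a proof is given here. The entropy is split into a local part, which always obeys an exact area law, and a remainder bounded by the information that the fluid transmits across wide gaps (Theorem 1). The remainder is shown to be negligible for several classes of fluids, one of which includes a liquid coexisting with its vapor (Theorem 2). In that liquid the coefficient can be compared with the surface tension, and the two disagree (Theorem 3).

## 2. An exact field theory of fluids

A configuration $\eta$ is a locally finite set of particles in $\mathbb R^d$, $d\ge2$, and $\eta_B=\eta\cap B$. The fluid is specified by its insertion weight $\lambda(x|\eta)=ze^{-\beta\Delta V}$. Here $z$ is the activity, $\beta=1/kT$, and $\Delta V$ is the energy needed to add a particle at $x$. The energy is translation invariant and may contain many-body terms. The weight for adding a finite set $\zeta$, one particle at a time, is written $\lambda(\zeta|\eta)$.

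Let $\mu$ be a translation-invariant Gibbs state, with averages $\langle\cdots\rangle$. Given the particles $\xi$ outside a bounded Borel set $B$, those inside thus have the density
$$
p_B(\zeta|\xi)=\lambda(\zeta|\xi)/\Xi_B(\xi) \tag{1}
$$
with respect to $d\zeta=\sum_n dx_1\cdots dx_n/n!$. The following are assumed throughout.

- **(F1)** $\lambda(x|\eta)$ depends only on the particles at distance less than $r$ from $x$.
- **(F2)** $\lambda\le\bar z$ on allowed configurations, and $\lambda(0|\emptyset)>0$.
- **(F3)** $\big\langle\big(\sqrt{\lambda(x|\eta)}-\sqrt{\lambda(0|\eta)}\big)^2\big\rangle\le M|x|^\alpha$ for some $0<\alpha\le1$ and $M\ge\bar z$.
- **(F4)** $\lambda(x|\{0\})\ne\lambda(x|\emptyset)$ for a set of $x$ of positive volume.

By (F2), $1\le\Xi_B\le e^{\bar z|B|}$ and the density is at most $\bar z$. Condition (F4) excludes the ideal gas, whose geometric entropy is zero.

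Hard spheres and square-well fluids satisfy these conditions at every activity, with $\alpha=1$. Indeed, moving the test particle by $x$ changes $\lambda$ only if a particle lies in a set of volume $O(|x|)$. Another example is the penetrable-sphere model [10], in which $\Delta V$ is the volume of the unit ball about $x$ left uncovered by the unit balls about $\eta$. It has $r=2$, $\bar z=z$, $\alpha=1$ and $M=Cz(1+\beta)$. Unless otherwise stated, $C$ and $c$ denote positive constants depending only on $d$, $r$ and $\alpha$.

The Hilbert space of $B$ is the Fock space $\mathcal H_B=L^2(d\zeta)$, which factorizes over disjoint regions. Let $\psi_B^\xi=p_B(\cdot|\xi)^{1/2}$, and let $P_B$ be the projection onto this vector for $\xi=\eta_{B^c}$. The reduced density matrix and geometric entropy are
$$
\rho_B=\langle P_B\rangle,\qquad S(B)=-\mathrm{Tr}\,\rho_B\ln\rho_B. \tag{2}
$$
For disjoint bounded $B$ and $W$, Eq. (1) gives
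$$
\psi^\xi_{B\cup W}(\zeta\cup\omega)=\psi_B^{\xi\cup\omega}(\zeta)\,q(\omega|\xi)^{1/2}, \tag{3}
$$
where $q$ is the conditional density of $\eta_W$. Hence $\mathrm{Tr}_W\rho_{B\cup W}=\rho_B$. In a finite container, Eq. (2) is the partial trace of the square root of the Boltzmann weight. This is the prescription of ref. [2] applied to the true distribution, and it reproduces every molecular distribution.

It must first be shown that the entropy is finite without a cutoff. Let $\#B$ be the number of cubes of the unit lattice that meet $B$, and put
$$
g(t)=(1+t)\ln(1+t)-t\ln t .
$$
This is the largest entropy of a nonnegative integer variable with mean $t$.

**Lemma 1.** *Let $\kappa$ be the variance of $\sqrt{\lambda(0|\eta)}$, let $\theta=\alpha/(4d+4\alpha)$, and let $s=C\kappa^\theta M^{1-2\theta}$ with $C$ large enough. Then $S(B)\le s|B|^\theta$ if $B$ lies in a unit cube. For any bounded $B$,*
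$$
S(B)\le s\,\#B. \tag{4}
$$

*Proof.* The annihilation operator acts by $(a_x\psi)(\zeta)=\psi(\zeta\cup\{x\})$, so it multiplies $\psi_B^\xi$ by $\sqrt{\lambda(x|\zeta\cup\xi)}$. Apply the unitary displacement that subtracts $\langle\sqrt\lambda\rangle$ from $a_x$ on $B$. The one-body density matrix then becomes the covariance
$$
K(x,y)=\mathrm{Cov}\big(\sqrt{\lambda(x|\eta)},\sqrt{\lambda(y|\eta)}\big).
$$
Let $t_1\ge t_2\ge\cdots$ be its eigenvalues on $L^2(B)$. The entropy is at most the Shannon entropy of the occupation numbers of the eigenmodes. Thus $S(B)\le\sum_jg(t_j)$.

Clearly $t_j\le\mathrm{Tr}K=\kappa|B|$. By the min-max principle, $t_j$ can only grow if $B$ is replaced by the whole cube. Divide that cube into $m^d$ equal cells, and approximate $\sqrt\lambda$ by its cell averages. By (F3) the mean square error is at most $M(\sqrt d/m)^\alpha$, and this bounds $\sum_{j>m^d}t_j$. Since also $t_1\le M$, it follows that $t_j\le CMj^{-1-\alpha/d}$. Now $g(t)\le Ct^{1-\theta}$, so
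$$
S(B)\le C(\kappa|B|)^\theta\sum_j\big(Mj^{-1-\alpha/d}\big)^{1-2\theta}.
$$
The sum converges, because $(1-2\theta)(1+\alpha/d)=1+\alpha/2d$. Eq. (4) follows by subadditivity. ∎

Suppose next that the particles in a set $X$, disjoint from $B$, are observed. Define
$$
\rho_{B|X}=\langle P_B\,|\,\eta_X\rangle,\qquad S_X(B)=\big\langle-\mathrm{Tr}\,\rho_{B|X}\ln\rho_{B|X}\big\rangle .
$$
By Eq. (3), these matrices are also consistent under partial traces. If $X^c$ is bounded, its state is pure, so complementary parts of $X^c$ have the same entropy.

For disjoint $B,W,X$, the standard entropy inequalities [11] give
$$
|S_X(B\cup W)-S_X(B)|\le S_X(W)\le S(W), \tag{5}
$$
$$
\chi\equiv S_X(B)-S_{X\cup W}(B)=\big\langle S(\rho_{B|X\cup W}\|\rho_{B|X})\big\rangle\ge0. \tag{6}
$$
In Eq. (6), $W$ may be unbounded and $S(\cdot\|\cdot)$ is relative entropy. Relative entropy does not increase under a channel, so neither does the Holevo quantity $\chi$ [11]. Below, $I$ denotes classical mutual information.

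**Lemma 2.** *(i) If $W$ is bounded, then $\chi\le S(W)$. (ii) If $P_B$ is determined by $\eta_{D\cup X}$ for some set $D$, then $\chi\le I(\eta_D;\eta_W|\eta_X)$.*

*Proof.* Fix $\eta_X$. For (i), let $\mathcal K$ be the $L^2$ space of the conditional law of $\xi=\eta_{(B\cup W)^c}$. The function $\psi^\xi_{B\cup W}(\zeta\cup\omega)$ is a unit vector in $\mathcal H_B\otimes\mathcal H_W\otimes\mathcal K$ that purifies $\rho_{B\cup W|X}$. Fixing $\omega$ and normalizing gives an ensemble of pure states on $\mathcal H_B\otimes\mathcal K$. Its Holevo quantity is the entropy of its mean, which equals the entropy of $\rho_{W|X}$. By Eq. (3), tracing out $\mathcal K$ turns this ensemble into $\rho_{B|X\cup W}$. Averaging over $\eta_X$ gives $\chi\le S_X(W)\le S(W)$.

For (ii), averaging $P_B$ over a law of $\eta_D$ is a channel. It sends the laws of $\eta_D$ given $\eta_{X\cup W}$ and given $\eta_X$ to the two matrices in Eq. (6). The mean relative entropy of these two laws is $I(\eta_D;\eta_W|\eta_X)$. ∎

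## 3. Relating geometric entropy to area

For a bounded window $U$ and any Borel set $A$, define
$$
E(A;U)=S_{U^c}(A\cap U)=S_{U^c}(U\setminus A).
$$
This is the mean entanglement across $\partial A$ that survives when all particles outside $U$ are observed. The device is related to localizable entanglement [12].

Let $Q_\ell$ be the centered cube of side $\ell$, and let $\Pi_{\mathbf n}=\{x:x\cdot\mathbf n<0\}$ for a unit vector $\mathbf n$. The coefficient of the area law will be
$$
\sigma(\mathbf n)=\sup_{\ell\ge1}\frac{F_\ell(\mathbf n)}{(\ell+r)^d},\qquad F_\ell(\mathbf n)=\int_{-\infty}^{\infty}E(\Pi_{\mathbf n};\,t\mathbf n+Q_\ell)\,dt. \tag{7}
$$
The information transmitted across wide gaps is measured by
$$
\iota=\lim_{w\to\infty}\iota_w,\qquad \iota_w=\sup\frac{I(\eta_D;\eta_{D'})}{\#D+\#D'}, \tag{8}
$$
where the supremum runs over bounded sets at distance at least $w$. Since measuring positions is a channel, $I(\eta_D;\eta_{D'})\le S(D)-S_{D'}(D)\le s\,\#D$. Thus $\iota\le s$ in every Gibbs state.

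**Theorem 1.** *The supremum in Eq. (7) equals the limit as $\ell\to\infty$, and $0<\min\sigma\le\sigma\le Cs$. If $\mu$ is rotation invariant, $\sigma$ is constant. For every bounded open set $A$ with Lipschitz boundary and outward normal $\mathbf n$,*
$$
\int_{\partial A}\sigma(\mathbf n)\le\liminf_{R\to\infty}\frac{S(RA)}{R^{d-1}}\le\limsup_{R\to\infty}\frac{S(RA)}{R^{d-1}}\le\int_{\partial A}\sigma(\mathbf n)+C\iota\,|\partial A|. \tag{9}
$$
*In particular, if $\iota=0$, then $S(RA)/R^{d-1}$ converges to $\int_{\partial A}\sigma(\mathbf n)$.*

For a sphere in an isotropic three-dimensional fluid with $\iota=0$, this reads $S=4\pi\sigma R^2+o(R^2)$. The proof has six steps.

**Step 1: properties of $E$.** The function $E$ is invariant under simultaneous translation of $A$ and $U$. It vanishes if $U$ lies inside or outside $A$. Furthermore:

- (a) $E(A;U)\le E(A;U')$ if $U\subset U'$, and $E(A;U)\le S(A)$ if $A$ is bounded.
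- (b) $E(A;\bigcup_iU_i)=\sum_iE(A;U_i)$ for finitely many windows at mutual distances at least $r$.
- (c) $E(A;U')\le E(A;U)+2s\,\#(U'\setminus U)$ if $U\subset U'$.
- (d) $E(A;U)$ is continuous in $A$ under convergence in measure on $U$.

To see (a), put $W=U'\setminus U$, $X=U'^c$ and $X'=X\cup(W\cap A)$. Eq. (6) and the purity of the state on $X'^c$ give
$$
S_X(U'\setminus A)\ge S_{X'}(U'\setminus A)=S_{X'}(U\cap A)\ge S_{U^c}(U\cap A).
$$
If $U'\supset A$, then also $E(A;U')=S_X(A)\le S(A)$.

Property (b) holds because (F1) makes the wave function of the union a tensor product. For (c), Eq. (5) and Lemma 2(i) give
$$
S_X(A\cap U')\le S_X(A\cap U)+S(A\cap W)\le E(A;U)+S(W)+S(A\cap W),
$$
and Eq. (4) applies. Property (d) follows from Eq. (5) and the bound $S(B)\le s|B|^\theta$.

**Step 2: the coefficient.** Remove the layer $0\le x\cdot\mathbf n<r$ from a cube of side $\ell$. By (b), what remains has $E=0$. By (c), the integrand in Eq. (7) is therefore at most $Cs\ell^{d-1}$. It vanishes for $|t|>\sqrt d\,\ell$, so $\sigma\le Cs$.

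Let $Q'$ be a cube of side $\ell$ in any orientation, and let $F'$ be the integral in Eq. (7) formed with $Q'$. Translating $Q'$ does not change $F'$. A large cube $Q_L$ contains $(1-o(1))L^d/(\ell+r)^d$ translates of $Q'$ at mutual distances at least $r$. By (a) and (b),
$$
\liminf_{L\to\infty}\frac{F_L}{(L+r)^d}\ge\frac{F'}{(\ell+r)^d}.
$$
The choice $Q'=Q_\ell$ shows that the supremum is a limit. Other choices show that this limit does not depend on the orientation of the cubes. Hence $\sigma$ is constant if $\mu$ is rotation invariant.

Suppose that $\sigma(\mathbf n)=0$. Then $E(\Pi_{\mathbf n};Q)=0$ for some cube $Q$ containing the ball of radius $2r$ about the origin. With positive probability, no particle outside $Q$ lies within distance $r$ of it. So $\psi_Q^\emptyset$ is a product across the plane, and
$$
\psi_Q^\emptyset(\{x,y\})\,\psi_Q^\emptyset(\emptyset)=\psi_Q^\emptyset(\{x\})\,\psi_Q^\emptyset(\{y\})
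$$
for almost all $x,y\in Q$ on opposite sides. This says that $\lambda(x-y|\{0\})=\lambda(x-y|\emptyset)$, contradicting (F4). Thus $\sigma>0$. By (d), $\sigma$ is a supremum of continuous functions of $\mathbf n$, so it attains a positive minimum.

**Step 3: flattening the boundary.** For fixed $\ell$,
$$
\lim_{R\to\infty}R^{1-d}\int E(RA;\,x+Q_\ell)\,dx=\int_{\partial A}F_\ell(\mathbf n). \tag{10}
$$
The integrand on the left is bounded, and it vanishes unless $x$ is within a fixed distance of $R\,\partial A$. Insert a continuous partition of unity in the variable $x/R$. On the support of each piece, $A$ may be taken to be the region below the graph of a Lipschitz function $f$, in suitable orthonormal coordinates.

Substitute $x=R(y,f(y))+t\mathbf e_d$. The Jacobian is $R^{d-1}$, and only a bounded range of $t$ contributes. Wherever $f$ is differentiable, hence for almost every $y$, the set $RA-R(y,f(y))$ tends locally in measure to $\Pi_{\mathbf n}$. By (d) and translation invariance along the plane, the integrand tends to $E(\Pi_{\mathbf n};tn_d\mathbf n+Q_\ell)$. Its integral over $t$ is $F_\ell(\mathbf n)/n_d$, and $dy/n_d$ is the element of area. Dominated convergence gives Eq. (10).

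**Step 4: the lower bound.** Let $G$ be the union of the cubes $Q^{\mathbf j}=y+(\ell+r)\mathbf j+Q_\ell$, $\mathbf j\in\mathbb Z^d$, with $y$ uniform in $[0,\ell+r)^d$. By (a) and (b),
$$
S(RA)\ge\sum_{\mathbf j}E(RA;Q^{\mathbf j}),
$$
where only finitely many terms are nonzero. The average of the right side over $y$ is $(\ell+r)^{-d}$ times the integral in Eq. (10). Letting $R\to\infty$ and then $\ell\to\infty$ gives the first inequality of Eq. (9).

**Step 5: the local part.** Let $\Gamma_w$ be the set of points at distance less than $w$ from $R\,\partial A$. The Minkowski content of a Lipschitz boundary equals its area [13]. Thus, for fixed $w$,
$$
|\Gamma_w|=2w\,R^{d-1}\big(|\partial A|+o(1)\big). \tag{11}
$$
Take $w>r+\sqrt d$. By (c), (b) and (a),
$$
E(RA;\Gamma_w)\le\sum_{\mathbf j}E(RA;Q^{\mathbf j})+2s\,\#(\Gamma_w\setminus G).
$$
A given unit cube meets the complement of $G$ with probability at most $d(r+1)/\ell$. Also $\#\Gamma_w\le|\Gamma_{w+\sqrt d}|$. Average over $y$, use Eqs. (7), (10) and (11), and then let $\ell\to\infty$. The result is
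$$
\limsup_{R\to\infty}R^{1-d}E(RA;\Gamma_w)\le\int_{\partial A}\sigma(\mathbf n). \tag{12}
$$

**Step 6: the remainder.** Write $B=RA$ and $D=\Gamma_r$. Let $X=(B\cup\Gamma_w)^c$ be the far exterior, and $Y=B\setminus\Gamma_w$ the deep interior. By (F1), $P_B$ is determined by $\eta_D$, and $P_{\Gamma_w\setminus B}$ by $\eta_{D\cup X}$. Lemma 2(ii) gives
$$
S(B)-S_X(B)\le I(\eta_D;\eta_X),
$$
$$
S_X(\Gamma_w\setminus B)-S_{X\cup Y}(\Gamma_w\setminus B)\le I(\eta_D;\eta_Y|\eta_X).
$$
By purity $S_X(B)=S_X(\Gamma_w\setminus B)$, while $X\cup Y=\Gamma_w^c$. Adding the two inequalities and using the chain rule,
$$
S(RA)-E(RA;\Gamma_w)\le I(\eta_D;\eta_{\Gamma_w^c})=I(\eta_D;\eta_{D'}). \tag{13}
$$
Here $D'=\Gamma_{w+r}\setminus\Gamma_w$, and the last equality follows from Eq. (1) and (F1).

The sets $D$ and $D'$ are at distance at least $w-r$. The unit cubes meeting $D$ lie in $\Gamma_{r+\sqrt d}$, and those meeting $D'$ lie in $\Gamma_{w+r+\sqrt d}\setminus\Gamma_{w-\sqrt d}$. By Eq. (11),
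$$
\limsup_{R\to\infty}R^{1-d}(\#D+\#D')\le C|\partial A|,
$$
with $C$ independent of $w$. The remainder in Eq. (13) thus contributes at most $C\iota_{w-r}|\partial A|$ to the upper limit. Combining this with Eq. (12) and letting $w\to\infty$ completes the proof. ∎

## 4. Evaluation for particular fluids

A fluid is called *attractive* if $\lambda(x|\eta)$ increases with $\eta$, as it does for penetrable spheres. Such a fluid has a maximal and a minimal Gibbs state, $\mu^+$ and $\mu^-$, whose construction is recalled below. They are the liquid and the vapor when they differ.

**Theorem 2.** *One has $\iota=0$, and hence the exact area law, in each of the following cases.*

*(A) The fluid is attractive and $\mu=\mu^\pm$, at any temperature and activity.*

*(B) The interaction is a pair potential $v\ge0$ and $z<e/\Delta_v$, where $\Delta_v\le\int(1-e^{-\beta v})\,dx$ is the connective constant of ref. [14].*

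*(C) The configuration is a measurable function, commuting with lattice translations, of independent identically distributed variables $(Y_{\mathbf j})_{\mathbf j\in\mathbb Z^d}$.*

The birth-and-death construction of ref. [15] produces a Gibbs state of type (C) whenever $\bar z$ times the volume of a ball of radius $r$ is less than one. Cases (A) and (C) involve no rate of decay of correlations.

In Eq. (8) it suffices to consider unions of unit cubes. The first task is to replace positions by counts. Divide the unit cubes into cells $b$ of side $\delta=1/m$. Let $N_b$ be the number of particles in $b$, and $N_D$ the list of these numbers in $D$.

**Lemma 3.** *There are numbers $\epsilon_\delta\to0$ as $\delta\to0$ such that, for all disjoint finite unions $D,D'$ of unit cubes,*
$$
I(\eta_D;\eta_{D'})\le I(N_D;N_{D'})+\epsilon_\delta(\#D+\#D'). \tag{14}
$$

*Proof.* Mutual information is the least relative entropy with respect to a product law. Choose the product law in which $N_D$ and $N_{D'}$ are independent, with their true marginals, and positions within cells are uniform. The relative entropy is then $I(N_D;N_{D'})$ plus that of the positions given the counts.

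By the chain rule and convexity, the second term is at most $\sum_bJ_b$. Here $J_b$ is the mean relative entropy, with respect to uniform positions, of $\eta_b$ given $N_b$ and $\eta_{b^c}$. Put $f_n=\lambda(\{x_1,\dots,x_n\}|\eta_{b^c})$, and let a bar denote the uniform average over $b^n$. Since $\Xi_b\ge1$,
$$
J_b\le\sum_{n\ge1}\frac{\delta^{dn}}{n!}\Big\langle\overline{f_n\ln f_n}-\overline{f_n}\ln\overline{f_n}\Big\rangle .
$$
As $f_n\le\bar z^n$, the $n$th bracket is at most $\bar z^n$. The terms with $n\ge2$ therefore total $O(\delta^{2d})$.

The function $f_1(x)$ equals $\lambda(x|\eta)$ unless $b$ is occupied, which has probability at most $\bar z\delta^d$. By (F3), the mean of $|f_1-\overline{f_1}|$ tends to zero. Since $t\ln t$ is uniformly continuous on $[0,\bar z]$, the first bracket tends to zero as well. Hence $\epsilon_\delta=\delta^{-d}J_b\to0$. ∎

*Proof of (A).* The comparison theorem of ref. [16] states that if $\lambda_1(x|\eta)\le\lambda_2(x|\eta')$ whenever $\eta\subset\eta'$, then two fluids in a bounded region can be coupled so that the first is a subset of the second. In an attractive fluid, the law in a window $U$ thus increases with the boundary condition. The empty boundary condition gives the least law, $\mu_U^-$.

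Any two boundary conditions are dominated by their union. So there is an increasing sequence of them along which the mean particle number tends to its supremum. The limiting law $\mu_U^+$ dominates all the others, since adjoining further particles to the sequence cannot raise the limiting mean.

As $U$ grows, $\mu_U^+$ decreases and $\mu_U^-$ increases on each fixed bounded set. Monotonicity makes the convergence hold in total variation there. By (F1), the limits $\mu^\pm$ are Gibbs states. They bound all other Gibbs states, and so inherit the symmetries of the interaction. This construction is standard [17].

The next step adapts the coupling used to prove the Bernoulli property of the Ising model [18]. Take $\mu=\mu^+$, and let $U$ be the open $w$-neighborhood of $D$, so that $D'\subset U^c$. For every value of $\eta_{U^c}$, the law of $\eta_U$ lies below $\mu_U^+$. There is consequently a configuration $\eta^+\supset\eta_U$, with law $\mu_U^+$, that is independent of $\eta_{U^c}$. With $H$ denoting Shannon entropy,
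$$
I(N_D;\eta_{U^c})\le H(N_D^+-N_D)\le\sum_{b\subset D}g\big(\langle N_b^+-N_b\rangle\big).
$$
Each mean on the right can only grow if $U$ is shrunk to the $w$-neighborhood of $b$. It thus tends to zero as $w\to\infty$, uniformly in $b$ and $D$. By Eq. (14), $\iota\le\epsilon_\delta$ for every $\delta$. For $\mu^-$ the inclusions are reversed. ∎

*Proof of (B).* Michelen and Perkins [14] proved strong spatial mixing for $z<e/\Delta_v$. That is, consider two finite systems with position-dependent activities at most $z$, which agree within distance $w$ of a unit cube. Their laws in that cube differ in total variation by at most $C_1e^{-c_1w}$, with constants depending on $\beta v$ and $z$.

Let $U$ be as above. Expand $I(\eta_D;\eta_{U^c})$ by the chain rule over the unit cubes of $D$. Conditioning on earlier cubes and on $\eta_{U^c}$ merely lowers the activity in the rest of $U$. Changing $\eta_{U^c}$ alters that activity only at distance at least $w-r$ from $D$.

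The conditional density $f$ in the current cube therefore differs by $O(e^{-c_1w})$ in $L^1(d\zeta)$ from its conditional average $\tilde f$ over $\eta_{U^c}$. The corresponding term of the chain rule is
$$
\Big\langle\int(f\ln f-\tilde f\ln\tilde f)\,d\zeta\Big\rangle .
$$
Both densities are at most $z^n$ on $n$-particle configurations, so large $n$ contributes uniformly little. For bounded $n$, the uniform continuity of $t\ln t$ applies. Each term thus tends to zero uniformly as $w\to\infty$. ∎

*Proof of (C).* The counts in one unit cube have finite Shannon entropy. By martingale convergence, their entropy $h_j$ conditional on the variables $Y$ within distance $j$ tends to zero as $j\to\infty$. If $w$ is large compared with $j$, the variables near $D$ are independent of those near $D'$. The chain rule then gives $I(N_D;N_{D'})\le h_j(\#D+\#D')$, and Eq. (14) finishes the proof. ∎

The coefficient can now be compared with the surface tension. The penetrable-sphere fluid is the first species of a binary mixture with activities $z$ and $\beta$, in which unlike particles must be at least a unit distance apart [10]. Given the first species, the second is a Poisson process of intensity $\beta$ on the uncovered set. Liquid and vapor coexist on the symmetric line $z=\beta$ when $z$ is large [17,19].

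Consider the mixture on this line in the box $(-L,L)^d$, with $L$ an integer. Let $Z_{++}$ be its partition function when the exterior is filled with the first species. Let $Z_{+-}$ be the partition function when the lower half of the exterior is filled with the second species instead. The surface tension is defined as usual by
$$
\frac{\gamma}{kT}=\liminf_{L\to\infty}\frac{-\ln(Z_{+-}/Z_{++})}{(2L)^{d-1}} .
$$

**Theorem 3.** *For the penetrable-sphere liquid $\mu^+$ with $z=\beta$ sufficiently large,*
$$
0<\sigma\le e^{-cz},\qquad \gamma/kT\ge cz. \tag{15}
$$

*Proof.* The cluster representation of Chayes, Chayes and Kotecký [17] is used. Forget the species, and join particles at distance less than one. Call a cluster *attached* if it comes within distance one of the exterior. In the ensemble $Z_{++}$, an unlabeled configuration $\omega$ has weight $z^{|\omega|}$ times a factor 2 for each unattached cluster. Particles of the second species belong to unattached clusters. Moreover, $Z_{+-}/Z_{++}$ is the probability that no cluster is attached to both halves of the exterior.

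A new particle touches at most $3^d$ clusters, so its insertion weight lies between $2^{-3^d}z$ and $2z$. By the comparison theorem, $\omega$ dominates a Poisson process of intensity $2^{-3^d}z$. The two events estimated below are decreasing, so they may be estimated for this process.

Divide the box into cells of fixed side $\delta=1/m$, with $m>\sqrt{d+3}$. Particles in cells sharing a face are then joined. The cells are independently empty with probability $p=e^{-c_0z}$, where $c_0=2^{-3^d}\delta^d$.

Call a set of cells a *barrier* if its cells are empty and it is connected when corner contacts are allowed. At most $C^n$ such connected sets of size $n$ contain a given cell. A chain of occupied cells can be blocked only by a barrier, since the outer boundary of a connected set of cells is connected in this sense [20].

If no cluster joins the top of the box to the bottom, some barrier meets every vertical column. Hence
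$$
Z_{+-}/Z_{++}\le(2L/\delta)\sum_{n\ge(2L/\delta)^{d-1}}(Cp)^n .
$$
For large $z$, this gives $\gamma/kT\ge\delta^{1-d}(c_0z-\ln C)\ge cz$.

If a particle inserted at $x$ is unattached, then its cell is empty or is surrounded by a barrier. This has probability at most $p+\sum_nn(Cp)^n\le Cp$. The insertion weight is at most $2z$, so the mean number of particles of the second species in the unit ball about the origin is at most $Czp$.

Now $\lambda(0|\eta)/z$ is the conditional probability, given the first species, that this ball contains no such particle. Therefore $\langle z-\lambda(0|\eta)\rangle\le Cz^2p$, uniformly in large $L$. The law of the first species in the box is $\mu_U^+$, with $U$ the box, so the bound passes to $\mu^+$. It follows that
$$
\kappa\le\big\langle(\sqrt z-\sqrt\lambda)^2\big\rangle\le\langle z-\lambda\rangle\le Cz^2e^{-c_0z}.
$$
Finally, $M\le Cz^2$. Theorem 1 and Lemma 1 give $0<\sigma\le C\kappa^\theta M^{1-2\theta}\le e^{-cz}$ for large $z$. ∎

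## 5. Conclusions

The linear law found numerically in ref. [2] does not depend on the Gaussian approximation. The results for exact fluids are collected in Table 1. The proof also explains the linearity. Observing the particles in thin walls cuts the wave function into independent boxes, and the boxes along the boundary contribute additively. The walls cost a vanishing fraction of the entropy, and what is lost far from the boundary is bounded by $\iota$.

The identification of the coefficient with $\gamma/kT$ fails as a general law. The cold penetrable-sphere liquid is locally almost an ideal gas, so its wave function is almost a product. An interface in it nevertheless requires a rare and costly fluctuation. Theorem 3 concerns the exact theory, and does not dispute the numbers obtained in ref. [2] from the Gaussian approximation for particular liquids.

Two limitations remain. It is not shown that $\iota=0$ for dense hard spheres or dense square-well fluids, for which only the two-sided bound of Eq. (9) is established. Interactions of infinite range, such as the untruncated Lennard-Jones potential, are not covered.

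**Table 1. Summary of results**

| Fluid | Parameters | Result |
|---|---|---|
| Any obeying (F1)–(F4) | all $z$, $T$ | entropy between two positive multiples of the area |
| Attractive, including penetrable spheres; states $\mu^\pm$ | all $z$, $T$ | exact area law |
| Hard spheres of diameter $a$, $d=3$ | $za^3<3e/4\pi$ | exact area law |
| Penetrable-sphere liquid | $z=\beta$ large | exact area law, with $kT\sigma/\gamma\le e^{-cz}$ |
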